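# Exhaustible sets without totality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subset of a domain is *exhaustible* if one can decide whether a given predicate has an example in it, and *searchable* if one can also produce an example. Escardó proved that the two notions agree for non-empty sets of total functionals closed under total equivalence. He left open whether exhaustible sets of partial functionals are closed under countable products. We determine what happens without totality. In PCF, and in Gödel's system T, every non-empty exhaustible upper set, of any type, is searchable in the same language. For arbitrary computable quantifiers, the total arguments of the functionals may be replaced by any dense set, even one with no computable points. The unrestricted statement is false: it fails already with parallel-or, and there is a non-empty, compact, exhaustible upper set with no computable element. Nevertheless, arbitrary exhaustible sets are closed under countable products. This closure also holds within PCF, but fails within PCF with parallel-or.

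## 1. Introduction

We are concerned with the following question about a non-empty subset $K$ of a domain.

> *Suppose that an algorithm decides, for each predicate $p$ defined on $K$, whether $p$ holds somewhere in $K$. Is there an algorithm that finds such an element?*

The first kind of algorithm is a *quantifier* for $K$, and the second is a *selection functional*. The main theorem of Escardó [1, Theorem 6.3] gives a positive answer when $K$ is *entire*, that is, consists of total functionals and is closed under total equivalence. Selection functionals can be multiplied, so exhaustible entire sets are closed under countable products. Closure for other exhaustible sets is stated as an open problem in [1, Section 1].

Predicates defined on $K$ cannot tell $K$ from its upper closure, so the general question is about upper sets. We show that, for sequential programs, no further hypothesis is needed. If a non-empty upper set of any type has a quantifier definable in PCF, then it has a selection functional definable in PCF (Theorem 5.1). These sets include all those covered by Escardó's theorem. The same holds with system T in place of PCF. The construction in [1] uses unbounded search, and so does not give this even for entire sets.

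For arbitrary computable quantifiers we weaken totality instead. The proof in [1] evaluates functionals on a computable dense sequence of total arguments. We obtain four of its five conclusions for functionals defined on an arbitrary dense set of arguments, with no effectivity assumption (Theorem 6.2).

For arbitrary computable quantifiers on arbitrary upper sets, the answer is negative (Theorem 7.3). Thus the product problem cannot be reduced to selection. We solve it positively by multiplying quantifiers directly (Theorem 4.1). The outcome for non-empty exhaustible upper sets is as follows.

| Language | Has a definable element | Is searchable | Closure under countable products |
|---|---|---|---|
| PCF | yes | yes | yes |
| PCF with parallel-or | yes | not always | no |
| All computable functionals | not always | not always | yes |

Sections 2 and 3 fix the setting. Sections 4–6 contain the positive results, Section 7 the counter-examples, and Section 8 two extensions.

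**Related work.** Besides [1], the total case is treated by Longley and Normann [7]. A countable product of Sierpiński-valued quantifiers is given in [2]. Escardó and Oliva [6] show that products of arbitrary generalized quantifiers need not exist in the continuous model. Theorem 4.1 is compatible with this, as it concerns existential quantifiers of non-empty sets. Its proof follows the pattern of Berger's bar-induction argument reported in [1]. More recently, Escardó and Icleanu [5] characterized the spaces whose boolean quantifier is continuous, and Escardó [3] developed searchability in type theory. To our knowledge, these works do not settle the computability questions considered here.

The translation in Section 5 is of the monadic kind studied by Xu [12], following Oliva and Steila. The gadget in Section 7 is Specker's triangle [11], in which any two of three bits differ. The use of logical relations in Lemma 7.4 is in the tradition of Sieber [10].

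## 2. Background

A *domain* is an effectively given Scott domain. An element is *computable* if its finite approximants are computably enumerable (c.e.). We write $\mathcal B=\{0,1,\bot\}$ and $\mathcal N=\mathbb N\cup\{\bot\}$, and $(D\to D')$ for the domain of continuous maps. The upper closure of a set $K$ is ${\uparrow}K$.

Types are generated from the ground types $o$ and $\iota$ by $\times$ and $\to$. They denote domains $D_\sigma$, with $D_o=\mathcal B$ and $D_\iota=\mathcal N$. *PCF* [9] is the typed $\lambda$-calculus with pairs, booleans, numerals, successor, predecessor, zero test, ground conditionals and fixed-point operators $\mathsf Y$. Conditionals at other types are defined pointwise. *System T* has, in place of $\mathsf Y$, recursors satisfying
$$\mathsf{rec}\,x\,f\,0=x,\qquad \mathsf{rec}\,x\,f\,(n+1)=f\,n\,(\mathsf{rec}\,x\,f\,n),\qquad \mathsf{rec}\,x\,f\,\bot=\bot .$$
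*Parallel-or* returns $1$ if either argument is $1$, and $0$ if both are $0$. An element is *definable* in a language if it is the denotation of a closed term.

The power $D_\sigma^\omega$ is a retract of $D_{\iota\to\sigma}$. For questions of definability, we identify $K\subseteq D_\sigma^\omega$ with the set of $\alpha\in D_{\iota\to\sigma}$ such that $(\alpha(0),\alpha(1),\dots)\in K$. Quantifiers and selection functionals pass in both directions along the retraction.

A ground element is *total* if it is not $\bot$, a pair if its components are, and a function if it preserves totality. Total elements are *equivalent* if they have an upper bound. Every entire set is an upper set.

## 3. Quantifiers and selection functionals

**Definition 3.1.** Let $K\subseteq D$. A predicate $p\in(D\to\mathcal B)$ is *defined on* $K$ if $p(x)\neq\bot$ for all $x\in K$. An *example* is an $x\in K$ with $p(x)=1$.

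1. A *quantifier* for $K$ is a continuous $E\colon(D\to\mathcal B)\to\mathcal B$ such that, for $p$ defined on $K$, $E(p)=1$ if $p$ has an example and $E(p)=0$ otherwise.
2. A *selection functional* for $K$ is a continuous $\varepsilon\colon(D\to\mathcal B)\to D$ such that, for $p$ defined on $K$, $\varepsilon(p)$ lies in $K$ and is an example if there is one.

The set is *exhaustible* if it has a computable quantifier, and *searchable* if it has a computable selection functional. It is *$\mathcal L$-exhaustible* or *$\mathcal L$-searchable* if the functional can be chosen definable in the language $\mathcal L$.

A selection functional gives the quantifier $p\mapsto p(\varepsilon(p))$. We use the following results, where $\underline n=0^n1^\omega$, $\infty=0^\omega$ and $\mathbb N_\infty=\{\underline n\mid n\in\mathbb N\}\cup\{\infty\}\subseteq\mathcal B^\omega$.

**Theorem 3.2** (Escardó [1, Theorems 6.3 and 4.6, Example 3.7]).

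1. *A non-empty exhaustible entire set is searchable and co-semi-decidable among the total elements. Up to total equivalence, it is a computable image of $2^\omega$, is computably homeomorphic to an exhaustible subset of $\mathbb N^\omega$, and is a computable retract. In particular, exhaustible subsets of $\mathbb N^\omega$ are closed.*
2. *A PCF-definable functional turns any sequence of selection functionals for sets $K_i\subseteq D_\sigma$ into one for $\prod_iK_i$.*
3. *$\mathbb N_\infty$ is PCF-searchable.*

**Remark 3.3.** By monotonicity, $K$ and ${\uparrow}K$ have the same defined predicates and the same quantifiers. If a non-computable $x$ lies below a definable $y$, then $\{x\}$ has the quantifier $p\mapsto p(y)$ but no computable element. We restrict to upper sets to exclude this trivial obstruction.

For upper sets, the requirement that a selection lie in $K$ takes care of itself.

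**Lemma 3.4.** *Let $K\subseteq D$ be a non-empty upper set with quantifier $E$. Let $W\colon(D\to\mathcal B)\to D$ be continuous, and suppose that $p(W(p))=1$ whenever $p$ is defined on $K$ and has an example. Then $W(p)\in K$ for all such $p$, and*
$$\varepsilon(p)=\text{if }E(p)\text{ then }W(p)\text{ else }W(\lambda x.1)$$
*is a selection functional for $K$.*

*Proof.* Take such a $p$ and suppose that $w=W(p)\notin K$. Let $p'(x)=\bot$ if $x\sqsubseteq w$, and $p'(x)=p(x)$ otherwise. This is continuous, because the set of elements below $w$ is Scott closed. It agrees with $p$ on $K$, because $K$ is an upper set. Hence $p'(W(p'))=1$. But $p'\sqsubseteq p$ gives $W(p')\sqsubseteq w$, so $p'(W(p'))=\bot$, a contradiction. The last claim follows because $\lambda x.1$ has an example. ∎

## 4. Countable products of exhaustible sets

A product with an empty factor is trivially exhaustible, so we consider non-empty factors.

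**Theorem 4.1.** *For every domain $D$ there is a computable functional*
$$\Phi\colon((D\to\mathcal B)\to\mathcal B)^\omega\to((D^\omega\to\mathcal B)\to\mathcal B)$$
*such that, if each $E_i$ is a quantifier for a non-empty set $K_i\subseteq D$, then $\Phi(E)$ is a quantifier for $\prod_iK_i$.*

*Proof.* Fix any sequence $E$ and any predicate $p$. For $s\in D^n$ and $m\ge n$, define $V_m(s)$ by downward induction on $n$:
$$V_m(s)=\begin{cases}p(s\bot^\omega)&\text{if }n=m,\\ E_n(\lambda x.V_m(sx))&\text{if }n<m.\end{cases}$$
Call $E_m$ *proper* if $E_m(\lambda x.0)=0$ and $E_m(\lambda x.1)=1$. In that case $q(\bot)\sqsubseteq E_m(q)$ for every $q$, since a predicate defined at $\bot$ is constant. Hence $V_m(s)\sqsubseteq V_{m+1}(s)$ for $s$ of length $m$, and by monotonicity for all shorter $s$.

For $b\in\{0,1\}$, put
$$\Phi(E)(p)=b\iff\text{for some }m,\ E_0,\dots,E_{m-1}\text{ are proper and }V_m(\langle\rangle)=b.$$
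By the previous paragraph, at most one $b$ qualifies. The condition is Scott open and semi-decidable in $(E,p)$, so $\Phi$ is computable.

Now let each $E_i$ be a quantifier for $K_i\ne\emptyset$, and let $p$ be defined on $\prod_iK_i$. Every $E_i$ is proper, so $V(s)=\bigsqcup_mV_m(s)$ exists and $\Phi(E)(p)=V(\langle\rangle)$. For $s$ of length $n$ we have, using continuity of $E_n$,
$$p(s\bot^\omega)\sqsubseteq V(s),\qquad V(s)=E_n(\lambda x.V(sx)).$$
Call $s\in K_0\times\dots\times K_{n-1}$ *correct* if $V(s)$ is the truth value of
$$\exists\alpha\in\textstyle\prod_{i\ge n}K_i.\ p(s\alpha)=1 .$$
If $p(s\bot^\omega)\ne\bot$, then $s$ is correct, by the inequality and because the remaining factors are non-empty. If $sx$ is correct for all $x\in K_n$, then $\lambda x.V(sx)$ is defined on $K_n$, and $s$ is correct by the equation.

If $\langle\rangle$ were incorrect, dependent choice would therefore give $\alpha\in\prod_iK_i$ all of whose prefixes are incorrect. Then $p(s\bot^\omega)=\bot$ for every prefix $s$, and so $p(\alpha)=\bot$ by continuity. This contradicts the choice of $p$. ∎

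The definition of $\Phi$ runs infinitely many computations in parallel. Corollary 7.5 shows that first-order parallel operations would not suffice.

## 5. Searchability of sequentially exhaustible sets

**Theorem 5.1.** *Let $\mathcal L$ be PCF or system T, and let $\sigma$ be any type. Every non-empty $\mathcal L$-exhaustible upper set $K\subseteq D_\sigma$ is $\mathcal L$-searchable.*

*Moreover, from a closed term $E\colon\iota\to(\sigma\to o)\to o$ one can effectively construct a closed term $\varepsilon\colon\iota\to(\sigma\to o)\to\sigma$ with the following property. For each $n\in\mathbb N$, if $E(n)$ is a quantifier for a non-empty upper set, then $\varepsilon(n)$ is a selection functional for that set.*

A quantifier that answers differently on $p$ and on $\lambda x.0$ must have found an argument at which $p$ holds. We make the program record that argument.

*Proof.* It suffices to prove the second statement.

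*(i) The translation.* For ground $\gamma$ put $\gamma^*=\gamma\times o\times\sigma$, and let $(-)^*$ commute with $\times$ and $\to$. In a triple $(v,b,w)$, the flag $b$ tells whether a witness $w$ was found while computing the value $v$. Fix a closed term $d\colon\sigma$ and put $\eta(v)=(v,0,d)$.

For $x\in D_{\tau^*}$ define $(b,w)\rhd x\in D_{\tau^*}$ as follows. At ground types,
$$(b,w)\rhd(v',b',w')=(v',\ \text{if }b\text{ then }1\text{ else }b',\ \text{if }b\text{ then }w\text{ else }w').$$
At function types the operation is pointwise, and at products it is componentwise. For $g\colon\gamma\to\tau^*$ define $g^\sharp\colon\gamma^*\to\tau^*$ by
$$g^\sharp(v,b,w)=(b,w)\rhd g(v).$$
These operations are definable in $\mathcal L$.

Translate a term $M\colon\tau$ to $M^*\colon\tau^*$ by keeping variables, abstraction, application, pairing and projections, and replacing the constants as follows:

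- $c^*=\eta(c)$ for booleans and numerals;
- $f^*=(\eta\circ f)^\sharp$ for successor, predecessor and zero test;
- $\mathsf{if}^*\,t\,x\,y=(\lambda v.\ \text{if }v\text{ then }x\text{ else }y)^\sharp(t)$;
- $\mathsf{rec}^*\,x\,f=(\mathsf{rec}\,x\,(f\circ\eta))^\sharp$;
- $\mathsf Y_\tau^*=\mathsf Y_{\tau^*}$.

*(ii) Two relations.* Let $S_\tau\subseteq D_\tau\times D_{\tau^*}$ be the logical relation given at ground types by $S(u,(v,b,w))\iff u=v$.

Fix any $p\in(D_\sigma\to\mathcal B)$, and define $R_\tau\subseteq D_\tau\times D_\tau\times D_{\tau^*}$ as follows. At ground types, $R(z,u,(v,b,w))$ means that $u=v$ and one of the following holds:
$$u=\bot;\qquad b=0\text{ and }z=u;\qquad b=1\text{ and }p(w)=1.$$
At products $R$ is componentwise. At function types, $R(z,u,x)$ means that $S(u,x)$ holds and that $(z,u,x)$ sends $R$-related arguments to $R$-related results.

Thus $R(z,u,x)$ implies $S(u,x)$ at every type. Both relations contain the bottom tuple and are closed under directed suprema. The following facts are immediate at ground types and follow at other types by induction.

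- (a) $(0,w)\rhd x=x$.
- (b) If $S(u,x)$, then $S(u,(b,w)\rhd x)$ for all $b,w$.
- (c) If $S(u,x)$, and either $u=\bot$ or $b=p(w)=1$, then $R(z,u,(b,w)\rhd x)$ for every $z$.

Now let $h_0,h\colon D_\gamma\to D_\tau$ and $g\colon D_\gamma\to D_{\tau^*}$ be continuous, with $h(\bot)=\bot$.

- (d) If $S(h(v),g(v))$ for all $v$, then $S(h,g^\sharp)$. If also $R(h_0(c),h(c),g(c))$ for all $c\ne\bot$, then $R(h_0,h,g^\sharp)$.

The first part is (b). For the second, take $R(z,u,(u,b,w))$ at type $\gamma$. If $u=\bot$ or $b=p(w)=1$, apply (c). Otherwise $b=0$ and $z=u\neq\bot$, and (a) applies.

*(iii) Every closed term satisfies $S(M,M^*)$ and $R(M,M,M^*)$.* This is clear for booleans and numerals. For the arithmetic constants and conditionals it follows from (d). For the recursor, the hypotheses of (d) hold at $\bot$ by strictness and at numbers by induction. For $\mathsf Y$, the iterates from $\bot$ of related functions are related, and hence so are their suprema.

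The usual induction on terms in related environments now proves the claim, first for $S$ and then for $R$. In the second induction, the extra $S$-clause for an abstraction is supplied by the first.

*(iv) Extracting the witness.* Define terms $e_\tau\colon\tau\to\tau^*$ and $r_\tau\colon\tau^*\to\tau$ componentwise at products, and otherwise by
$$e_\gamma=\eta,\quad r_\gamma(v,b,w)=v,\quad e_{\tau\to\tau'}(f)=e_{\tau'}\circ f\circ r_\tau,\quad r_{\tau\to\tau'}(g)=r_{\tau'}\circ g\circ e_\tau .$$
A simultaneous induction on types shows that $S(u,e(u))$ always holds, and that $S(u,x)$ implies $r(x)=u$. Put
$$\hat p=\lambda x.\,\bigl(p(r_\sigma x),\ p(r_\sigma x),\ r_\sigma x\bigr).$$
If $S(u,x)$ then $\hat p(x)=(p(u),p(u),u)$. Inspecting the three possible values of $p(u)$ gives $R(\lambda x.0,\ p,\ \hat p)$.

Let $W(n)(p)$ be the third component of $E^*(\eta(n))(\hat p)$. This defines a closed term $W$. By (iii), for $n\in\mathbb N$,
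$$R\bigl(E(n)(\lambda x.0),\ E(n)(p),\ E^*(\eta(n))(\hat p)\bigr).$$
Suppose that $E(n)$ is a quantifier for $K$, and that $p$ is defined on $K$ and has an example. Then the first two entries are $0$ and $1$. Only the third alternative in the definition of $R$ can hold, so $p(W(n)(p))=1$. As $p$ was arbitrary, Lemma 3.4 gives the required term. ∎

**Corollary 5.2.** *If non-empty sets $K_n\subseteq D_\sigma$ have a PCF-definable sequence of quantifiers, then $\prod_nK_n$ is PCF-exhaustible.*

*Proof.* By Theorems 5.1 and 3.2(2), the set $\prod_n{\uparrow}K_n={\uparrow}\prod_nK_n$ is PCF-searchable. Apply Remark 3.3. ∎

**Remark 5.3.** Every non-empty exhaustible entire set $K$ satisfies the hypothesis of Theorem 5.1 for PCF. By Theorem 3.2(1), $K$ is the closure under equivalence of $f(2^\omega)$ for some total computable $f$. Normann [8] proved that every total computable functional is equivalent to a PCF-definable one, so $f$ may be taken definable. Then $p\mapsto\exists\alpha\in2^\omega.\,p(f(\alpha))$ is a PCF-definable quantifier for $K$.

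## 6. Searchability without effective density

We return to arbitrary computable quantifiers.

**Definition 6.1.** Let $Y\subseteq D$, and let $Y^{\downarrow}$ be the set of finite elements lying below some member of $Y$. The set $Y$ is *overt* if $Y^{\downarrow}$ is c.e. A set $K\subseteq(D\to\mathcal N)$ is *$Y$-entire* if its members are defined on $Y$, and it contains every function that agrees on $Y$ with one of its members.

Every dense set is overt, for instance the set of non-computable points of $\mathbb N^\omega$ in $\mathcal N^\omega$. When $Y$ is the set of total elements of $D_\sigma$, the $Y$-entire sets are the entire sets of type $\sigma\to\iota$. This is the case to which [1] reduces all other types.

**Theorem 6.2.** *Let $Y\subseteq D$ be overt, and let $K\subseteq(D\to\mathcal N)$ be non-empty, exhaustible and $Y$-entire. Then:*

1. *Up to agreement on $Y$, the set $K$ is computably homeomorphic to an exhaustible subset of $\mathbb N^\omega$.*
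2. *Up to agreement on $Y$, it is a computable image of $2^\omega$.*
3. *It is searchable.*
4. *It is co-semi-decidable among the functions defined on $Y$.*

*Proof.* The case $Y=\emptyset$ is trivial, so assume $Y\neq\emptyset$. Let $E$ be a computable quantifier for $K$, and put $A(q)=\neg E(\neg q)$. Equality inside predicates denotes the strict equality test on $\mathcal N$.

The set of $a\in Y^{\downarrow}$ such that $A(\lambda f.\,f(a)=f(a))=1$ is c.e. By continuity, every $y\in Y$ lies above one of its members. Enumerate it as $a_0,a_1,\dots$. If $y,y'\in Y$ lie above $a_n$, then $A(\lambda f.\,f(y)=f(y'))=1$ by monotonicity. This predicate is defined on $K$, so every $f\in K$ is constant on $Y\cap{\uparrow}a_n$.

We must read off this constant without having a point of $Y$. Given $n$, enumerate the members of $Y^{\downarrow}$ above $a_n$ as $b_0,b_1,\dots$. Put $\pi_n(f)=k$ if there is an $m$ such that
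$$f(b_m)=k,\quad\text{and for every }j\le m\text{ there is a finite }c\sqsupseteq b_j\text{ with }f(c)=k.$$
This is single-valued for every $f\in(D\to\mathcal N)$. Indeed, if $(k,m)$ and $(k',m')$ qualify with $m\le m'$, then $f(b_m)=k$ and $f(c)=k'$ for some $c\sqsupseteq b_m$, so $k=k'$. The condition is Scott open and semi-decidable, so $\pi_n$ is computable uniformly in $n$.

If $f$ has the constant value $k$ on $Y\cap{\uparrow}a_n$, then $\pi_n(f)=k$. This follows from the continuity of $f$, since each $b_j$ lies below a point of that set.

Put $P(f)=(\pi_n(f))_n$ and $Z=P(K)\subseteq\mathbb N^\omega$. Then $q\mapsto E(q\circ P)$ is a quantifier for $Z$, so Theorem 3.2(1) applies to $Z$. Define
$$Q(\alpha)(x)=\alpha\bigl(\mu n.\ A(\lambda f.\,f(x)=\pi_n(f))\bigr).$$
For $x\in Y$, all the tests in this search are defined and one of them succeeds. Hence for $f\in K$ the function $Q(P(f))$ agrees with $f$ on $Y$. It therefore lies in $K$ and has the same $P$-image as $f$. This proves (1), and (2) follows from the corresponding property of $Z$.

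If $f,g\in K$ agree on $Y$, then $f\sqcap g\in K$. So $p(f)=p(f\sqcap g)=p(g)$ for every $p$ defined on $K$. It follows that $p\mapsto Q(\varepsilon_Z(p\circ Q))$ is a selection functional for $K$ whenever $\varepsilon_Z$ is one for $Z$. This proves (3).

For (4), let $f$ be defined on $Y$. By monotonicity and continuity, the semi-decidable condition
$$\exists c_1,\dots,c_m\in Y^{\downarrow}.\quad E\bigl(\lambda g.\ \textstyle\bigwedge_j g(c_j)=f(c_j)\bigr)=0$$
holds exactly when there is a finite subset of $Y$ on which no member of $K$ agrees with $f$. In that case $f\notin K$.

Suppose that the condition fails, and choose $y_n\in Y$ above $a_n$. The sequence $(f(y_n))_n$ is in the closure of $Z$, so it equals $P(g)$ for some $g\in K$. If $y\in Y$ lies above $a_n$, some member of $K$ agrees with $f$ at both $y$ and $y_n$. Hence $f(y)=f(y_n)=g(y_n)=g(y)$, and so $f\in K$. ∎

The construction is effective in indices for $E$ and $Y^{\downarrow}$. In this generality we do not claim the retraction of Theorem 3.2(1), nor uniformity by a functional of $E$.

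## 7. Counter-examples

### 7.1. One quantifier for three sets

Index the coordinates of $\mathcal B^3$ modulo $3$, and put
$$A_t=\{x\in\mathcal B^3\mid x_t\text{ and }x_{t+1}\text{ are defined and different}\},\qquad t=0,1,2 .$$
These are upper sets. A triangle cannot be coloured with two colours, so
$$A_0\cap A_1\cap A_2=\emptyset .$$
Each $A_t$ has two minimal elements. Each of these six elements $c$ has one undefined coordinate, and so has two total completions $c^0$ and $c^1$. Using parallel-or and its De Morgan dual, define
$$\Delta(p)=\bigvee_c\bigl(p(c^0)\wedge p(c^1)\bigr).$$

**Lemma 7.1.** *$\Delta$ is a quantifier for each of $A_0$, $A_1$ and $A_2$.*

*Proof.* Let $p$ be defined on $A_t$. If it has an example, then $p(c)=1$ for some minimal $c\in A_t$. So $p(c^0)=p(c^1)=1$ and $\Delta(p)=1$.

Otherwise $p$ is $0$ on $A_t$. Each of the six elements $c$ has a completion in $A_t$: either $c\in A_t$ already, or its undefined coordinate is one of $t,t+1$ and can be made to differ from the other. So all six conjunctions are $0$, and $\Delta(p)=0$. ∎

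It follows that the transformation of Theorem 5.1 cannot be performed by a functional.

**Proposition 7.2.** *No monotone map $F\colon((\mathcal B^3\to\mathcal B)\to\mathcal B)\to((\mathcal B^3\to\mathcal B)\to\mathcal B^3)$ sends every PCF-definable quantifier for a non-empty upper set to a selection functional for that set.*

*Proof.* Let $E_t(p)$ be the strict disjunction of the values of $p$ at the two minimal elements of $A_t$. This is a PCF-definable quantifier for $A_t$. It is defined only when $p$ is defined on $A_t$, so $E_t\sqsubseteq\Delta$. Then $F(\Delta)(\lambda x.1)$ lies above $F(E_t)(\lambda x.1)\in A_t$ for each $t$, and so belongs to the empty intersection. ∎

### 7.2. Exhaustible sets that are not searchable

List the computable elements of $(\mathcal B^3)^\omega$ as $\alpha^0,\alpha^1,\dots$. Choose $t_i$ with $\alpha^i_i\notin A_{t_i}$, and put
$$H=\prod_iA_{t_i}\subseteq(\mathcal B^3)^\omega\cong\mathcal B^\omega .$$

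**Theorem 7.3.**

1. *$H$ is a non-empty, Scott compact, exhaustible upper set with no computable element.*
2. *There are no $\alpha\in H$ and computable $v$ such that $v(p)=p(\alpha)$ for all $p$ defined on $H$.*
3. *Some non-empty upper set is exhaustible in PCF with parallel-or, but has no computable selection functional.*

*Proof.* (1) By Theorem 4.1 and Lemma 7.1, $\Phi(\Delta,\Delta,\dots)$ is a quantifier for $H$. It is computable and does not depend on the $t_i$. Choosing a minimal element in each factor gives a continuous map on $2^\omega$ whose image has upper closure $H$. So $H$ is non-empty and compact. By construction it contains no $\alpha^i$.

(2) View $H$ in $\mathcal B^\omega$. Let $Y\subseteq\mathbb N$ consist of the positions $t_i$ and $t_i+1$ within the $i$th block of three, for every $i$. The projection $\lambda\beta.\beta_j$ is defined on $H$ for $j\in Y$. So the computable sequence $j\mapsto v(\lambda\beta.\beta_j)$ would agree with $\alpha$ on $Y$, and hence belong to $H$.

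(3) Let
$$K=\bigcup_n\bigl(\{\underline n\}\times A_{t_n}\bigr)\ \cup\ \bigl(\{\infty\}\times A_0\bigr).$$
By Lemma 7.1 and Theorem 3.2(3), this upper set has the quantifier
$$p\mapsto\exists\alpha\in\mathbb N_\infty.\ \Delta(\lambda x.p(\alpha,x)).$$
The predicate "$\alpha=\underline n$" is decidable on $K$, uniformly in $n$. Applying a computable selection functional to these predicates and taking second components would give a computable element of $H$. ∎

Part (2) says that selection fails even if the selected point need only be presented through the predicates it satisfies. Viewed in $(\mathcal N\to\mathcal N)$, the upper closure of $H$ is $Y$-entire, so overtness cannot be omitted from Theorem 6.2. Finally, the $t_i$ can be chosen to avoid any countable set of sequences. Hence no fixed oracle makes every non-empty exhaustible upper set searchable.

### 7.3. Products with first-order parallelism

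A constant is *first-order* if its arguments and its result have ground type.

**Lemma 7.4.** *Let $\mathcal L$ extend PCF by first-order constants denoting continuous functions. Every non-empty $\mathcal L$-exhaustible upper set $K\subseteq D_\sigma$ has an $\mathcal L$-definable element.*

*Proof.* Suppose not, and let the term $E$ define a quantifier for $K$. Let $F$ range over the finite sets of definable elements of $D_\sigma$, ordered by inclusion. Put $p_F(x)=\bot$ if $x$ lies below a member of $F$, and $p_F(x)=0$ otherwise. Each $p_F$ is continuous and defined on $K$. So $E(p_F)=0$ for all $F$, whereas $E(\lambda x.1)=1$.

Call a family $u=(u_F)_F$ in $D_\tau$ *dominated* if it has a definable upper bound. Evaluating a term in a dominated family of environments gives a dominated family. Define a relation $y\lhd u$ between elements and dominated families as follows:

- at ground types, $y$ and $u_F$ have an upper bound for all sufficiently large $F$;
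- at products, the relation is componentwise;
- at function types, $y'\lhd u'$ implies $y(y')\lhd(u_F(u'_F))_F$.

By induction on types, $\bot\lhd u$ for every dominated $u$. Each first-order constant, including those of PCF, is related to its own constant family, because monotone maps preserve boundedness.

Also $\lambda f.f^j(\bot)\lhd(\mathsf Y)_F$ for every $j$. Indeed, if $f\lhd(f_F)_F$, then $\bot\lhd(\mathsf Yf_F)_F$. Applying the functions $j$ times gives $f^j(\bot)\lhd(\mathsf Yf_F)_F$.

Let $E_j$ be $E$ with each $\mathsf Y$ interpreted as $\lambda f.f^j(\bot)$. Induction on terms gives $E_j\lhd(E)_F$.

Moreover $\lambda x.1\lhd(p_F)_F$. The family is dominated by $\lambda x.0$, and if $u$ has the definable bound $m$, then $p_F(u_F)=\bot$ whenever $m\in F$.

By continuity, $E_j(\lambda x.1)=1$ for some $j$. Therefore $1\lhd(E(p_F))_F=(0)_F$, which is false. ∎

**Corollary 7.5.** *The sets exhaustible in PCF with parallel-or are not closed under countable products, even when all factors have the same quantifier. For $D=\mathcal B^3$, no functional meeting the specification of Theorem 4.1 is definable in PCF with first-order constants.*

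*Proof.* The first claim follows from Lemma 7.4 and Theorem 7.3(1). For the second, let $\mathcal L$ be PCF with parallel-or and the finitely many constants in a supposed definition. Choose the $t_i$ to avoid all $\mathcal L$-definable sequences. Applying the functional to $(\Delta,\Delta,\dots)$ then contradicts Lemma 7.4. ∎

### 7.4. Total elements, and images of the Cantor space

In Escardó's theorem, closure under total equivalence cannot be weakened to upward closure.

**Example 7.6.** *There is a non-empty exhaustible upper set of total elements of type $\iota\times\iota\to o$ with no computable element.*

*Proof.* Effectively enumerate the computable elements of this type as $g_0,g_1,\dots$. For each $i$, dovetail the computations of $g_i(2i,\bot)$ and $g_i(2i+1,\bot)$. If the first to return $0$ is $g_i(j,\bot)$, at step $s$, call $i$ *active* and put $f(j,s)=1$. Let $f$ be $0$ on all other pairs of numbers, and $\bot$ elsewhere. Then $f$ is total and computable.

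Call $j$ *blank* if $f(j,s)=0$ for all $s\in\mathbb N$. For $J\subseteq\mathbb N$, let $f[J]$ be $f$ with its value at $(j,s)$ set to $0$ for all $j\in J$ and $s\in\mathcal N$. Let $m=f[\{j\mid j\text{ is blank}\}]$. A *choice on* $I\subseteq\mathbb N$ is a set consisting of exactly one of $2i,2i+1$ for each $i\in I$. With $I_0$ the set of inactive indices, put
$$K={\uparrow}\{f[J]\mid J\text{ is a choice on }I_0\}.$$
The generators lie between $f$ and $m$. So $K$ consists of total elements, and every $p$ defined on $K$ has the constant value $p(m)$ there.

If $g_i\in K$, then $i$ must be active, by the definition of $K$. But then $g_i(j,\bot)=0$ and $g_i(j,s)=f(j,s)=1$ for some $j,s$, which is impossible.

Put $E(p)=b$ if, for some finite $I$, we have $p(f[J])=b$ for every choice $J$ on $I$. Some choice on $I$ consists of blank indices, so necessarily $b=p(m)$. Thus $E$ is single-valued and computable. If $p$ is defined on $K$, then continuity of $p$ and compactness of the space of choices on $I_0$ give a finite $I\subseteq I_0$ that qualifies. So $E$ is a quantifier for $K$. ∎

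Nor can Theorem 5.1 be extended to give an image of the Cantor space.

**Example 7.7.** *Let $\beta\in2^\omega$ be non-computable. The upper set*
$$K=(\{\underline n\mid n\in\mathbb N\}\times\mathcal B^\omega)\cup\{(\infty,\beta)\}$$
*is PCF-searchable, but no computable image of $2^\omega$ inside $K$ contains $(\infty,\beta)$.*

Each other point of $K$ is separated from $(\infty,\beta)$ by a predicate defined on $K$. So the failure persists if indistinguishable points are identified.

*Proof.* Take a definable sequence $y_n\in2^\omega$ in which every finite binary word occurs infinitely often as a prefix. Define $M_n(p)\in\mathcal B^\omega$ recursively. Put $M_n(p)(i)=0$ for $i<n$, and for $i\ge n$ put
$$M_n(p)(i)=\text{if }p(\underline n,\bot)\text{ then }1\text{ else if }p(M_{n+1}(p),y_{n+1})\text{ then }M_{n+1}(p)(i)\text{ else }1 .$$
Let $p$ be defined on $K$. Call $n$ *correct* if $M_n(p)=\underline k$, where $k$ is the least number $\ge n$ with $p(\underline k,\bot)=1$, or $k=n$ if there is none. If $n+1$ is correct, then so is $n$.

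Let $b=p(\infty,\beta)$. By continuity there is an $l$ such that $p(\alpha,y)=b$ whenever $\alpha$ and $y$ agree with $\infty$ and $\beta$ in their first $l$ places. Take $n\ge l$ such that $y_{n+1}$ agrees with $\beta$ in its first $l$ places. Then $p(\underline k,\bot)=p(\underline k,\beta)=b$ for all $k\ge n$, and both tests in the definition of $M_n(p)$ return $b$. So $M_n(p)=\underline n$, and $n$ is correct.

Hence $0$ is correct. If $(\infty,\beta)$ is an example, then so is $(\underline n,\bot)$. Thus $p\mapsto(M_0(p),\bot)$ is a selection functional.

Now suppose that $h=(h_1,h_2)$ is computable and $(\infty,\beta)\in h(2^\omega)\subseteq K$. By compactness, $\beta_i=b$ holds if and only if there is an $n$ such that, for every $s\in2^n$, either $h_1(s\bot^\omega)$ has an entry $1$ or $h_2(s\bot^\omega)_i=b$. This makes $\beta$ computable, a contradiction. ∎

## 8. Technical remarks and further work

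### 8.1. Stable parallelism

Theorem 5.1 also holds for PCF extended with all stable functions $f\colon\mathcal B^k\to\mathcal B$. Stability means that whenever $f(v)\ne\bot$, there is a least $v'\sqsubseteq v$ with $f(v')\ne\bot$. Let $f_i(v)$ tell whether $v'_i$ is defined, with $f_i(v)=\bot$ when $f(v)=\bot$. Each $f_i$ is stable. Translate $f$ by
$$f^*\bigl((v_i,b_i,w_i)_{i\le k}\bigr)=(b'_1,w_1)\rhd\cdots\rhd(b'_k,w_k)\rhd\eta(f(v)),\qquad b'_i=\text{if }f_i(v)\text{ then }b_i\text{ else }0 .$$
This clearly respects $S$. For $R$, take related arguments with $f(v)\neq\bot$, so that all $b'_i$ are defined. If they are all $0$, then the corresponding tuple $z$ lies above $v'$, and $f(z)=f(v)$. Otherwise the first $b'_i=1$ supplies a witness.

We have not classified all first-order extensions of PCF for which the theorem holds.

### 8.2. Definable predicates

In the operational setting of [4], one may let predicates range over programs only. Theorem 5.1 then holds for every non-empty $K$ with the following property: for each definable $w\notin K$, some definable predicate $q$ is defined on $K$ but not at $w$. The only change is to use
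$$p'(x)=\text{if }q(x)\text{ then }p(x)\text{ else }p(x)$$
in the proof of Lemma 3.4.

## 9. Concluding remark on the role of totality

A quantifier for an entire set determines that set among the entire sets, and the algorithm of [1] reconstructs points from this information. Without totality, one quantifier can serve several upper sets with empty intersection, so there may be no point to reconstruct. A sequential program cannot behave in this way: by Theorem 5.1, it yields one selection functional that works for all the non-empty upper sets it quantifies over. The product construction of Theorem 4.1 uses no points of the factors, which is why closure under products survives when searchability does not.
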